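# Correlators and Free Energies of Topological Recursion under Birational Symplectic Transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how Topological Recursion on a compact spectral curve $(\Sigma,x,y,B)$ of any genus responds to an arbitrary birational transformation of the plane preserving $dx\wedge dy$. The correlators of all genera obey one closed functional relation, of which the $x$-$y$ swap formula is a special case. The free energies $F_g$, $g\ge2$, change by $\frac{B_{2g}}{2g(2g-2)}\sum_i n_it_i^{2-2g}$, where the integers $n_i$ and the numbers $t_i$ are computed from $x$, $y$ and the transformation alone. This gives the corrected form of symplectic invariance for meromorphic $x$ and $y$. Along the way we find generators of the group of these transformations and show that it has a canonical quantisation.

## 1. Introduction

Topological Recursion (TR) [CEO, EO07] attaches to a plane curve a family of correlators $\omega^{(g)}_n$ and a sequence of free energies $F_g$. Eynard and Orantin expected $F_g$ to depend on the coordinates $x,y$ only through the form $\Omega=dy\wedge dx$. Taken literally this is false [BS], and finding the correct statement has been a basic problem of the theory, see [BCG, §5.1]. Most of the work so far concerns the exchange of $x$ and $y$:

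- Hock [H22] expressed the genus zero correlators of the exchanged curve as a sum over trees, assuming commuting loop insertion operators.
- Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin [A22] proved the relation in all genera without this assumption. It had been conjectured in [BCGLS] and simplified in [H22b]. They extended it to the shears $x\mapsto x+\psi(y)$ in [A24a] and to degenerate curves in [A24b].
- The change of $F_g$ under the exchange was written in [EO13, H25] as a sum, over the poles of $x$ and $y$, of expressions which still contain the correlators.

This article treats the whole group $\mathcal G$ of birational maps $\phi:(x,y)\mapsto(\tilde x,\tilde y)$ of $\mathbb C^2$ which preserve $\Omega$.

A *spectral curve* $S=(\Sigma,x,y,B)$ consists of a compact connected Riemann surface, two meromorphic functions with $x$ non-constant, and the Bergman kernel normalised on a choice of $\mathcal A$-cycles. For simple ramification points $p$ of $x$, with local involution $q\mapsto\bar q$, TR starts from $\omega^{(0)}_2=B$ and reads

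$$
\omega^{(g)}_{n+1}(z_I,z)=\sum_p\operatorname*{Res}_{q\to p}\frac{\frac12\int_{\bar q}^qB(z,\cdot)}{(y(q)-y(\bar q))dx(q)}\Big(\omega^{(g-1)}_{n+2}(z_I,q,\bar q)+\sum_{\substack{g_1+g_2=g\\I_1\sqcup I_2=I}}\omega^{(g_1)}_{|I_1|+1}(z_{I_1},q)\,\omega^{(g_2)}_{|I_2|+1}(z_{I_2},\bar q)\Big),\tag{1.1}
$$

where terms containing $\omega_1^{(0)}$ are omitted. Birational maps move points to infinity and create higher ramification, so we need a class of curves which is stable under $\mathcal G$.

**Definition 1.1.** At $p\in\Sigma$ choose a coordinate $z$ with $x-x(p)=z^e$, or $1/x=z^e$ at a pole. Let $\rho_p$ be the polar part of $y\,dx$ in $z$. Let $m_p$ be the largest divisor of $e$ such that $\rho_p$ is a form in the variable $\xi=z^{m_p}$, and write

$$y\,dx=\rho_p+\eta\,d\xi .$$

The function $w=\xi\eta$ vanishes at $p$. The symplectic map $\mu(\xi,\eta)=(1/\eta,\xi\eta^2)$ fixes $w$ and multiplies $\eta$ by $w$, so there is a least $k\geq 0$ for which $\mu^k(\xi,\eta)$ is finite at $p$. We call $S$ *admissible* if this germ is an immersion for every $p$.

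The condition holds whenever $m_p=1$, in particular wherever $x$ is unramified. It holds at a zero of $dx$ of any order if $y$ is a local coordinate or has a simple pole. For $x=z^r$, $y=z^{s-r}$ with coprime $r\ge2$ and $s\ge1$, it is the condition $r\equiv\pm1 \bmod s$ of [BBCCN].

Proposition 3.5 extends TR to all admissible curves, in agreement with (1.1) and with [BE, CN]. For $g\ge2$ we put

$$F_g(S)=\frac1{2-2g}\sum_p\operatorname*{Res}_p\Phi_p\,\omega^{(g)}_1,\qquad d\Phi_p=y\,dx-\rho_p,\qquad b_g=\frac{B_{2g}}{2g(2g-2)},$$

where $B_{2g}$ is the Bernoulli number. We also use the following notation.

- The *swap* is $\sigma(x,y)=(y,-x)$. An *elementary map* is given by $\tilde x=h(x)$ and $\tilde y\,d\tilde x=y\,dx+\rho$, with $h$ a Möbius map and $\rho$ a rational form in $x$.
- $\Lambda_\phi$ is the $\mathbb Q$-span of the residues of the closed form $\tilde y\,d\tilde x-y\,dx$ on $\mathbb C^2$. Likewise $\Lambda_S$ is the $\mathbb Q$-span of the residues of $y\,dx$ on $\Sigma$.
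- $r_p$ and $s_p$ are the orders at $p$ of $x-x(p)$ and $y-y(p)$, where an infinite value is not subtracted. If $r_p+s_p=0$, then $t_p\neq0$ is the value at $p$ of the product of these two functions.

**Theorem 1.2.** *Let $S$ be admissible. Let $\phi\in\mathcal G$ be defined at the generic point of the curve, with $\tilde x$ non-constant on it. Then $\phi S=(\Sigma,\tilde x,\tilde y,B)$ is admissible, and the following holds.*

*(a) The correlators of $\phi S$ are given, for all $(g,n)\ne(0,1)$, by*

$$\tilde\omega^{(g)}_n=[\hbar^{2g-2+n}]\big(\mathcal O^\phi_1\cdots\mathcal O^\phi_n\,\mathbb W_n+\delta_{n,1}\theta^\phi\big),\tag{1.2}$$

$$\mathcal O^\phi=\sum_{j,k\ge0}\Big(-d\frac1{d\tilde x}\Big)^k\Big([v^k]\,e^{-v\tilde x}\,\partial_y^j\,\hat\phi\,e^{v\tilde x}\Big)[u^j].$$

*Here $\mathbb W_n$ is the graph sum of Definition 2.1 in the correlators of $S$, and $\hat\phi$ is the quantisation from Theorem 1.4. The form $\theta^\phi$ is given by (3.2) and contains no correlators.*

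*(b) There are finitely many $n_i\in\mathbb Z$ and non-zero $t_i\in\Lambda_S+\Lambda_\phi$, independent of $g$ and $B$, such that*

$$F_g(\phi S)-F_g(S)=b_g\sum_in_i\,t_i^{2-2g}\qquad\text{for all }g\ge2 .\tag{1.3}$$

*They are obtained by factorising $\phi$. Elementary maps contribute nothing, and*

$$F_g(\sigma S)-F_g(S)=b_g\sum_{p:\ r_p+s_p=0}r_p\,t_p^{2-2g}.\tag{1.4}$$

**Corollary 1.3.** *If $y\,dx$ has no residues on $\Sigma$ and $\tilde y\,d\tilde x-y\,dx$ is the differential of a rational function on $\mathbb C^2$, then $F_g(\phi S)=F_g(S)$. For every admissible $S$, the quantity*

$$\hat F_g=F_g+b_g\sum_{p:\ r_p=-s_p>0}r_p\,t_p^{2-2g}$$

*is invariant under all polynomial automorphisms of $\mathbb C^2$ which preserve $\Omega$ and leave $x$ non-constant.*

The proof rests on the following statement about the group itself.

**Theorem 1.4.** *The group $\mathcal G$ is generated by the swap and the elementary maps. Their standard quantisations extend to an action $\phi\mapsto\hat\phi$ of $\mathcal G$ on $\mathbb C(x,y)[[\hbar]]$ with the Moyal product, and $\hat\phi$ is regular wherever $\phi$ is.*

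Nothing is assumed about the intermediate curves in a factorisation of $\phi$. These are often irregular even when $S$ and $\phi S$ are not, so one cannot simply iterate the theorem of [A22]. Instead we attach a Darboux chart to every point of $\Sigma$, describe TR as a regularity condition in these charts, and prove that the quantised transition maps are regular. The view that TR depends on a foliation of a symplectic surface, and should be studied through its quantisation, is due to Kontsevich and Soibelman [KS].

## 2. The Swap as Basic Example

We recall the known swap relation and bring it into a form which can be generalised.

A *system* is a family of symmetric meromorphic differentials $\omega^{(g)}_n$, $(g,n)\neq(0,1)$, with $\omega_2^{(0)}=B$. All other members may have poles only where one argument lies in a fixed discrete set. We also use systems on discs, where $B$ is any symmetric kernel with the standard double pole. Put $\omega_n=\sum_g\hbar^{2g-2+n}\omega_n^{(g)}$. The *trivial system* in a coordinate $z$ has $\omega_2=dz_1dz_2/(z_1-z_2)^2$ and no other terms. The operator $d\frac1{dy}$ sends a form $\alpha$ to $d(\alpha/dy)$.

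**Definition 2.1** ([A22, A24a]). Let $\Gamma$ run over the connected bipartite graphs with $n$ labelled $\circ$-vertices and any number of $\bullet$-vertices. Multiple edges are allowed. Set

$$K_n=\prod_{i=1}^n\frac{\exp\big(\frac1\hbar\int_{x_i^-}^{x_i^+}y\,dx\big)}{x_i^+-x_i^-}\ \sum_\Gamma\frac1{|\mathrm{Aut}\,\Gamma|}\prod_{\bullet}\int\!\cdots\!\int\omega_{\mathrm{val}(\bullet)} .$$

The variable of an edge ending at the $i$-th $\circ$-vertex is integrated from $x_i^-$ to $x_i^+$. If both edges of a bivalent $\bullet$-vertex end at the same $\circ$-vertex, we subtract $dx_1dx_2/(x_1-x_2)^2$ from $\omega_2$. With $x_i=x(z_i)$ and $y_i=y(z_i)$, let

$$\mathbb W_n(z_1,u_1;\dots;z_n,u_n)=\prod_i\big(e^{-u_iy_i}dx_i\big)\,K_n\big|_{x_i^\pm=x_i\pm\hbar u_i/2}-\delta_{n,1}\frac{dx_1}{\hbar u_1}.$$

Each order of $\mathbb W_n$ in $\hbar$ is polynomial in the $u_i$. We have $\mathbb W_n|_{u=0}=\omega_n$, and $\mathbb W_n-\omega_n$ is $\hbar$ times a series of differential polynomials in the $\omega_k$.

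**Theorem 2.2** ([A22], in this form [A24a, §3.3]). *For any system and non-constant $x,y$, the differentials*

$$\tilde\omega_n=\prod_i\Big(\sum_j\big(-d_i\tfrac1{dy_i}\big)^j[u_i^j]\Big)\mathbb W_n$$

*form a system. Its graph sums with respect to $(\tilde x,\tilde y)=(y,-x)$ are*

$$\tilde{\mathbb W}_n=\prod_i\Big(e^{v_ix_i}\sum_j\big(-d_i\tfrac1{dy_i}\big)^je^{-v_ix_i}[u_i^j]\Big)\mathbb W_n .$$

These are local identities, and no recursion is assumed in them. The references use the pair $(y,x)$, which changes $\tilde\omega_n$ by $(-1)^n$.

For functions $f_i$ on the plane define the *currents*

$$J_n[f_1,\dots,f_n]=\prod_i\Big(\sum_j(\partial_y^jf_i)(x_i,y_i)\,[u_i^j]\Big)\mathbb W_n .$$

We regard them as differential operators in the $f_i$, and write $\equiv$ for equality up to integration by parts along the curve. Every such operator is equivalent to exactly one operator involving only $\partial_y$, its *normal form*. An equivalence can therefore be tested on the functions $a(x)y^N$, or on $a(x)e^{vy}$. Testing on $a_i(\tilde x)e^{v_i\tilde y}$, we see that Theorem 2.2 says

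$$\tilde J_n[f_1,\dots,f_n]\equiv J_n[\sigma^*f_1,\dots,\sigma^*f_n].\tag{2.1}$$

The Bernoulli numbers in Theorem 1.2 all come from one current on the hyperbola.

**Lemma 2.3.** *Let $y=t/x$, take the trivial system in $x$, and let $H=xy-t\log(xy)$. Then*

$$J_1[H]=\sum_{g\ge1}\hbar^{2g-1}\frac{B_{2g}}{2g}\,t^{2-2g}\,\frac{dx}x .$$

*Proof.* With $N=t/\hbar$ and $v=uy$ we have $\mathbb W_1=G(v)\,dx/x$, where

$$G(v)=\frac Nv\Big(e^{-v}\Big(\frac{2N+v}{2N-v}\Big)^N-1\Big)=O(v^2).$$

For $j\ge2$ we have $y^j\partial_y^jH=(-1)^j(j-1)!\,t$. Hence $J_1[H]=tc\,dx/x$ with $c=\int_0^\infty e^{-v}G(-v)\,dv/v$, integrated termwise in $1/N$. Substitute $v=2N\tanh(\tau/2N)$ and integrate by parts. Since $\tau=v+O(v^3)$, there is no boundary term, and

$$c=N\!\int_0^\infty\!(e^{-v}-e^{-\tau})\frac{dv}{v^2}=\int_0^\infty\! e^{-\tau}\Big(\frac12\coth\frac\tau{2N}-\frac N\tau\Big)d\tau=\sum_{g\geq1}\frac{B_{2g}}{2g}N^{1-2g}.\qquad\square$$

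## 3. Loop Insertion Operators and Correlators

### 3.1. Quantised transformations

Let $\star$ be the Moyal product, normalised by $y\star x-x\star y=\hbar$. It is invariant under the swap, and we put $\hat\sigma=\sigma^*$.

A *point transformation* is a local map $\phi$ with $\tilde x=h(x)$ and $\tilde y\,d\tilde x=y\,dx+dR(x)$. Let $\mathrm{Op}(f)$ be the Weyl-ordered operator $f(x,\hbar\partial_x)$ on half-densities. For $f$ polynomial in $\tilde y$ define $\hat\phi f$ by

$$\widetilde{\mathrm{Op}}(f)=e^{R/\hbar}\,\mathrm{Op}(\hat\phi f)\,e^{-R/\hbar}.$$

By the change of variables formula of the Weyl calculus (see [Z, Ch. 9]),

$$\hat\phi=(1+\hbar^2Q_1+\hbar^4Q_2+\dots)\phi^*.$$

The $Q_j$ are differential operators with coefficients polynomial in $y$, and they lower the degree in $y$ by at least two. So $\hat\phi$ extends to all functions, respects $\star$, and equals $\phi^*$ on functions of degree at most one in $\tilde y$. Moreover $Q_j=\partial_y\circ Q_j'$ with $Q'_j1=0$.

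A *word* is a finite sequence of swaps and point transformations. We quantise it by $\widehat{\psi\phi}=\hat\phi\hat\psi$. Each word has a differential operator $\beta_\phi$, from functions to 1-forms on the plane, with

$$\hbar\,d\beta_\phi[f]=(\hat\phi f-\phi^*f)\,\Omega .\tag{3.1}$$

Indeed, take $\beta_\sigma=0$, take $\beta_\phi[f]=\sum_j\hbar^{2j-1}Q_j'\phi^*f\,dx$ for a point transformation, and put $\beta_{\psi\phi}[f]=\beta_\phi[\hat\psi f]+\phi^*\beta_\psi[f]$. On the curve we define

$$\theta^\phi=\sum_k\Big(-d\frac1{d\tilde x}\Big)^k[v^k]\,e^{-v\tilde x}\beta_\phi[e^{v\tilde x}].\tag{3.2}$$

Thus $\beta_\phi[f]\equiv f\,\theta^\phi$ for $f=f(\tilde x)$. Two solutions of (3.1) differ by $d\circ\gamma$ for a differential operator $\gamma$, because the de Rham complex of the ring of differential operators is exact in degree one. So $\theta^\phi$ depends only on $\hat\phi$. It is an exact form, since $\beta_\phi[1]=0$ for the solution above.

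We call a word *regular* at a point of the plane if $\hat\phi\tilde x$ and $\hat\phi\tilde y$ are holomorphic there, to all orders in $\hbar$.

**Lemma 3.1.** *If $\phi$ is regular at a point, then all coefficients of $\hat\phi$ are holomorphic there, and so are those of a suitable $\beta_\phi$.*

*Proof.* Polynomials are $\star$-polynomials in $\tilde x,\tilde y$, so their images are holomorphic. These images determine the coefficients of $\hat\phi$ by a unitriangular system. Now integrate the right side of (3.1) by parts. The remainder of order zero vanishes because (3.1) is solvable at generic points. $\square$

Suppose a word $\phi$ is regular at the generic point of the curve and $\tilde x$ is non-constant on it. For any system $\omega$ we then define $\phi\omega$ by the right side of (1.2).

**Proposition 3.2.** *The family $\phi\omega$ is a system, and its currents satisfy*

$$\tilde J_n[f_1,\dots,f_n]\equiv J_n[\hat\phi f_1,\dots,\hat\phi f_n]+\delta_{n,1}\beta_\phi[f_1].\tag{3.3}$$

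*We have $(\psi\phi)\omega=\psi(\phi\omega)$, and point transformations act trivially.*

*Proof.* Suppose (3.3) holds with some system $\tilde\omega$ on the left. Taking $f_i=f_i(\tilde x)$ and integrating by parts gives $\tilde\omega=\phi\omega$. For the swap, (3.3) is (2.1). We now prove it for a point transformation, with $\tilde\omega=\omega$.

The half-density $K_n\prod_i\sqrt{dx_i^+dx_i^-}$ does not depend on the coordinate, as observed in [A23]. The reason is the identity

$$\exp\frac12\int_{x^-}^{x^+}\!\!\int_{x^-}^{x^+}\Big(\frac{d\tilde x_1d\tilde x_2}{(\tilde x_1-\tilde x_2)^2}-\frac{dx_1dx_2}{(x_1-x_2)^2}\Big)=\frac{(x^+-x^-)\sqrt{h'(x^+)h'(x^-)}}{\tilde x^+-\tilde x^-}.$$

Adding $dR$ to $y\,dx$ multiplies it by $\prod_ie^{(R(x_i^+)-R(x_i^-))/\hbar}$.

Let $f$ be polynomial in $y$. Then $\sum_j\partial_y^jf\,[u^j]$ is the operator $f(x,\partial_u)\circ e^{uy}$ at $u=0$. Also $\partial_u=\hbar\partial_{x^+}-\frac\hbar2\partial_x$. Integrating $\partial_x$ by parts produces the Weyl ordering. So for $n\ge2$

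$$J_n[f_1,\dots,f_n]\equiv\Big(\prod_i\mathrm{Op}(f_i)_{x_i^+}\Big)K_n\Big|_{x_i^+=x_i^-}\prod_idx_i ,$$

and (3.3) follows from the definition of $\hat\phi$.

For $n=1$ the same computation gives

$$I[f]:=J_1[f]+\frac1\hbar\Big(\int_0^yf\,dy\Big)dx\equiv\mathrm{Op}(f)_{x^+}\Big(K_1-\frac1{x^+-x^-}\Big)\Big|_{x^+=x^-}dx .$$

Thus $\tilde I[f]-I[\hat\phi f]$ comes from the two subtracted kernels alone, and does not depend on the function $y(x)$. We note for later use that these kernels agree in one case:

$$\tilde I[f]\equiv I[\hat\phi f]\qquad\text{if $h$ is a Möbius map and }R=0.\tag{3.4}$$

By (3.1), the difference of the two sides of (3.3) is also independent of $y(x)$. For fixed $x$ and a fixed order in $\hbar$, its normal form is a functional on $\mathbb C[y]$ supported at the point $y(x)$. Since it does not depend on this point, it is zero.

Composing these cases proves all assertions whenever the letters can be applied to the curve one after the other. In general, replace $y$ locally by $y+\epsilon_0+\epsilon_1x$. For generic small $\epsilon$ the letters can be applied in turn. Both sides of each assertion are holomorphic in $\epsilon$ by Lemma 3.1, so we may let $\epsilon\to0$. $\square$

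### 3.2. Loop insertion

Treat the $\omega_k$ as symbols and $x,y$ as constants. Let $\mathbb D_{z,u}$ be the derivation, commuting with derivatives and with restrictions to diagonals, such that

$$\mathbb D_{z,u}\,\omega_k(z_1,\dots,z_k)=\mathbb W_{k+1}(z_1,0;\dots;z_k,0;z,u).$$

In a graph for $\mathbb W_{n+1}$, contract the last $\circ$-vertex and its neighbours to a single marked $\bullet$-vertex. This shows that $\mathbb W_{n+1}=\mathbb D_{z_{n+1},u_{n+1}}\mathbb W_n$. Since $\mathbb W_{k+2}$ is symmetric, the derivations at different points commute.

**Definition 3.3.** The *loop insertion operator* of a word is $D^\phi_z=\mathcal O^\phi_z\,\mathbb D_{z,u}$, and $D_z=\mathbb D_{z,0}$. The *mixed correlators* are

$$\omega^\phi_{n,m}(z_1,\dots,z_n|z'_1,\dots,z'_m)=D^\phi_{z_1'}\cdots D^\phi_{z_m'}\,\omega_n=D_{z_1}\cdots D_{z_n}(\phi\omega)_m .$$

The first expression applies for $n\geq1$ and the second for $m\geq 1$.

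These operators play the role of those assumed in [H22], and they commute for all words.

**Lemma 3.4.**

1. *The system $\phi\omega$ is holomorphic at $p$ if and only if all $\omega^\phi_{n,1}(z_I|z)$, $n\geq0$, are holomorphic at $z=p$.*
2. *Apart from $B$, the $\omega^\phi_{n,2}$ have no pole on the diagonal of their last two arguments.*
3. *The form $\omega_{n,1}^\phi(z_I|z)-\omega_{n+1}(z_I,z)$ is exact in $z$. If $\phi$ is globally defined and $\omega$ has no residues and no $\mathcal A$-periods, then the same is true of $\phi\omega$.*

*Proof.* (1) We have $(\phi\omega)_n=\omega_n+\hbar(\cdots)$. Applying $D^\phi_z$ gives

$$(\phi\omega)_{n+1}(z_I,z)=\omega^\phi_{n,1}(z_I|z)+\hbar\,\mathcal L,$$

where $\mathcal L$ is linear in the $\omega^\phi_{k,1}(\,\cdot\,|z)$ with coefficients independent of $z$. Induction on the order in $\hbar$ gives both directions.

(2) For $n=0$ this holds for every system, by Proposition 3.2. The operator $\hbar D_{z_1}$ is the derivative along the family of systems $\omega_k+\epsilon\hbar\,\omega_{k+1}(\,\cdot\,,z_1)$. So the property passes from $n$ to $n+1$.

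(3) Since $\hat\phi1=1$, we have $\mathcal O^\phi=[u^0]+d(\cdots)$. Also $\theta^\phi$ is exact. This gives the first claim. It also shows that $(\phi\omega)_{n+1}$ equals $D_z(\phi\omega)_n$ up to an exact form in $z$. The latter is linear in the $\omega_{k+1}(\,\cdot\,,z)$. $\square$

### 3.3. Recursion on admissible curves

Note that $\mu=\iota\sigma$, where $\iota(x,y)=(1/x,-x^2y)$ is elementary. The *chart* $\chi_p$ is the word consisting of the point transformation $(x,y)\mapsto(\xi,\eta)$ followed by $\mu^k$, as in Definition 1.1. The image of $p$ is its *centre*. For an admissible curve we append a swap if necessary, so that the first coordinate of the chart is a local coordinate at $p$.

**Proposition 3.5.** *An admissible curve carries a unique system without residues and $\mathcal A$-periods such that $\chi_p\omega$ is holomorphic at $p$ for every $p\in\Sigma$.*

*Proof.* We adapt the construction of [A24b]. Let $\mathcal P$ be the finite set of points with $m_p>1$. Elsewhere $\chi_p$ is a point transformation, and the condition says that $\omega$ is holomorphic. Let $\Pi^p\alpha(z)=\operatorname{Res}_{q\to p}\alpha(q)\int_p^qB(\cdot,z)$. A subscript will indicate the variable on which $\Pi^p$ acts.

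Suppose the correlators of order less than $2g-2+n$ are known, and set the others to zero for the moment. Let $L_p$ be the coefficient of $\hbar^{2g-2+n}$ in $\omega^{\chi_p}_{n-1,1}(z_2,\dots,z_n|z_1)$. By Lemma 3.4 (1) and (3), our conditions in the variable $z_1$ are equivalent to

$$\omega_n^{(g)}=-\sum_{p\in\mathcal P}\Pi^p_1L_p .\tag{3.5}$$

It remains to show that (3.5) is symmetric in $z_1$ and $z_2$.

Let $L_{pq}$ be the same coefficient of $\mathcal O_1^{\chi_p}\mathcal O_2^{\chi_q}\mathbb W_n|_{u_3=\dots=u_n=0}$. As in the proof of Lemma 3.4 (1), the difference $L_{pq}-L_p$ is linear in lower mixed correlators. So it is holomorphic at $z_1=p$. As a form in $z_2$, (3.5) is a linear combination of Laurent coefficients of lower correlators, so it is fixed by $\sum_q\Pi_2^q$. Hence

$$\omega_n^{(g)}=-\sum_{p,q}\Pi_2^q\,\Pi_1^pL_{pq}.$$

The two projections commute. For $p=q$ this uses Lemma 3.4 (2). The expression is therefore symmetric. $\square$

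We call this system the correlators of $S$. Let $p$ be a zero of $dx$ at which $y$ is a local coordinate or has a simple pole. Our condition then says that $\omega^\sigma_{n,1}$ is holomorphic at $p$, which is the defining relation of [A24b]. By [A24b, §§2, 5] it gives (1.1) at simple zeros, including the irregular case [CN], and the recursion of [BE] at higher zeros.

## 4. Functional Relation

### 4.1. Generators

A closed rational form on the plane can be written as $dH+\sum c_j\,d\log f_j$. Hence $\Lambda_{\psi\phi}\subset\Lambda_\psi+\Lambda_\phi$ and $\Lambda_{\phi^{-1}}=\Lambda_\phi$. The next proof is modelled on the reduction of rigid connections by Katz and Arinkin [K, Ar]. A pencil of rational curves takes the place of the connection.

**Proposition 4.1.** *Every $\phi\in\mathcal G$ is a product of swaps and of elementary maps whose forms $\rho$ have residues in $\Lambda_\phi$.*

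*Proof.* The fibre $C_c=\{\tilde x=c\}$ is a projective line with coordinate $\tilde y$. Let $N$ be the degree of $x$ on the generic fibre.

If $N=0$, then $x\in\mathbb C(\tilde x)$. As $\mathbb C(x)$ is algebraically closed in $\mathbb C(x,y)$, the function $\tilde x$ is a Möbius function of $x$, and $\phi$ is elementary. For $N>0$ we lower $N$ by changing $(x,y)$ with the permitted maps. This does not enlarge $\Lambda_\phi$.

*Counting poles.* Over $a\in\mathbb P^1$, with local coordinate $\zeta$, the form $y\,dx|_{C_c}$ has $N$ Puiseux branches $\lambda_i(c)$, with ramification indices $e_i$. Let $\nu_a$ be the pole order, so that $\nu_a(\zeta^{-\nu}d\zeta)=\nu$.

From $\Omega=d\tilde y\wedge dc$ we get $\partial_c\lambda_i=-d\tilde y$. This form has pole order $1+1/e_i$ if the branch lies at $\tilde y=\infty$, and $1-1/e_i$ otherwise. The coefficient of $\lambda_i$ at this order is therefore a non-constant algebraic function of $c$. For fixed $a$, a fixed Puiseux series $\kappa$ and generic $c$, it follows that

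$$\nu_a(\lambda_i-\kappa)\ge1-1/e_i\ge0.\tag{4.1}$$

Fix a generic $c_0$ and put $\kappa_j=\lambda_j(c_0)$. Let $Z\subset\mathbb P^1$ be the finite set consisting of

- $\infty$ and the $x$-coordinates of the indeterminacy points of $\tilde x$,
- the points where some $\kappa_j$ has a pole,
- the points where some $\lambda_i(c)$ has a pole for generic $c$.

Now take $c$ generic. Let $M$ be the number of poles of $y$ on $C_c$ outside $x^{-1}(Z)$, and put $\delta_a(\kappa)=\sum_i\nu_a(\lambda_i-\kappa)$. The curves $C_c$ and $C_{c_0}$ do not meet in $\mathbb C^2$ over the complement of $Z$. The rational $N^2$-differential $\prod_{i,j}(\lambda_i-\kappa_j)$ has degree $-2N^2$, so

$$M+\sum_{a\in Z}\frac1N\sum_j\delta_a(\kappa_j)=2N .$$

For $a\in Z$ choose $\kappa_a\in\{0,\kappa_1,\dots,\kappa_N\}$ minimising $\delta_a$. Then

$$\Delta:=M+\sum_{a\in Z}\delta_a(\kappa_a)\le2N.$$

Let $\rho_a$ be the sum of the terms of $\kappa_a$ with negative integer exponent. Its residue lies in $\Lambda_\phi$, because $y\,dx=y\,dx-\tilde y\,d\tilde x$ on $C_{c_0}$.

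*Local estimates.* Fix $a\in Z$. Put $\nu_0=\nu_a(\kappa_a-\rho_a)$ and $n_i=\nu_a(\lambda_i-\rho_a)\ge 0$. If $\nu_0>0$, it has a denominator $q\ge2$. In that case a branch with $\nu_a(\lambda_i-\kappa_a)<\nu_0$ has $q\mid e_i$, and (4.1) gives $\nu_a(\lambda_i-\kappa_a)\ge1-1/q$.

If $\nu_0<1$, it follows that $\nu_a(\lambda_i-\kappa_a)\geq\nu_0$ for every $i$. Thus $\sum_in_i\le\delta_a(\kappa_a)$.

If $\nu_0>1$, we call $a$ *wild*. Let $\bar\nu_i$ be the mean of $\nu_a(\lambda_i-\kappa)$ over the Galois conjugates $\kappa$ of $\kappa_a$. Then $\sum_i\bar\nu_i=\delta_a(\kappa_a)$, and $\bar\nu_i=n_i$ whenever $n_i>\nu_0$. At most a fraction $1/q$ of the conjugates have $\nu_a(\lambda_i-\kappa)<\nu_0$. Therefore

$$\bar\nu_i\ge\tau:=\Big(1-\frac1q\Big)\nu_0+\frac\varepsilon q,\qquad\varepsilon=1-\frac1q.\tag{4.2}$$

Since $\nu_0\ge1+1/q$, we have $\tau\ge(1-\frac1q)(1+\frac2q)\ge1$. So $\delta_a(\kappa_a)\ge N$ at a wild point.

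*Case 1: $\Delta<2N$ and no point is wild.* Move a generic point to $\infty$. Subtract from $y\,dx$ the rational form with polar parts $\rho_a$ and at most a simple pole at $\infty$. On $C_c$ the new $y$ has at most $\Delta$ poles. At the $N$ points over $\infty$ we have $y=-t/x+O(x^{-2})$, where $t=\sum_a\operatorname{Res}\rho_a$.

Here $t\neq0$, since otherwise $y$ would have $2N$ zeros. The poles of $x+t/y$ are the remaining zeros of $y$, so its degree is at most $\Delta-N<N$. The map $(x,y)\mapsto(x+t/y,y)$ is conjugate under $\sigma$ to a permitted elementary map.

*Case 2: $\Delta<2N$ and a point $b$ is wild.* Then $b$ is the only wild point, and $\tau<2$. We claim that $\nu_0\le q+1-1/q$. Otherwise $\nu_0\geq q+1+1/q$, and then $\tau\ge(1-\frac1q)(q+1+\frac2q)\ge2$. The claim gives $\tau\ge\nu_0-1$. So at $b$

$$\bar\nu_i\ge\max(n_i,2)-1\qquad\text{for all }i.\tag{4.3}$$

*Case 3: $\Delta=2N$.* Now every $\kappa_j$ minimises every $\delta_a$. The function $y$ has no pole over a point $a(c)$ moving with $c$. Indeed, at $a=a(c_0)$ we would have $\delta_a(0)=0<\delta_a(\kappa_j)$ for some $j$. It follows that the value $b$ of $x$ at $\tilde y=\infty$ is independent of $c$. Otherwise $x$ and $y$ would both be regular along the divisor $\tilde y=\infty$, where $\Omega$ has a pole.

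We have $b\in Z$. Choose for $\kappa_b$ a branch at $\tilde y=\infty$, with ramification index $e$. Its coefficient at order $1+1/e$ is a non-constant function of $c_0$. So this coefficient is non-zero, and $\nu_b(\lambda_i-\kappa)\ge1+1/e$ for all $i$ and all conjugates $\kappa$ of $\kappa_b$. Thus $\delta_b(\kappa_b)>N$, and no other point is wild.

If $e=1$, then $\bar\nu_i=n_i\ge2$. If $e>1$, then $b$ is wild and (4.2) holds with $\varepsilon=1+1/e$. Now $\tau\le2$ gives $\nu_0<3\le q+1$, whence $\tau>\max(\nu_0-1,1)$. In both cases (4.3) holds strictly.

*Conclusion in Cases 2 and 3.* Move $b$ to $\infty$. Subtract from $y\,dx$ the rational form with polar parts $\rho_a$, where the residue at $b$ is adjusted to satisfy the residue theorem. On $C_c$ the new $y$ has degree at most

$$M+\sum_{a\ne b}\delta_a(\kappa_a)+\sum_i\big(\max(n_i,2)-2\big)\le\Delta-N.$$

The inequality is strict in Case 3. So this degree is less than $N$ in both cases, and a swap lowers $N$. $\square$

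### 4.2. Transition between charts

Let $\mathcal R=\mathbb C\{\xi,w\}[[\hbar]]$, where $w=\xi\eta$, with the Moyal product in $(\xi,\eta)$. Each term of this product contains equally many $\partial_\xi$ and $\partial_\eta$. Hence $\xi^i\mathcal R\star\xi^j\mathcal R\subset\xi^{i+j}\mathcal R$ for all integers $i,j$, and $\xi\mathcal R=\xi\star\mathcal R=\mathcal R\star\xi$. We call a word $\psi:(\xi,\eta)\mapsto(\xi',\eta')$ *tame* if

$$\hat\psi\xi'\in\xi\mathcal R^\times,\qquad\hat\psi(\xi'\eta')\in w+\xi\mathcal R .$$

**Lemma 4.2.** *A tame word $\psi$ is regular at every point $(0,\eta_0)$, and $\mu\psi\mu^{-1}$ is tame.*

*Proof.* All products here are $\star$-products. Put $L=\eta\xi=w+\hbar/2$. By assumption $\hat\psi\xi'=a\xi$ and $\hat\psi L'=L+b\xi$, with $a\in\mathcal R^\times$ and $b\in\mathcal R$. Then

$$\hat\psi\eta'=(L+b\xi)(a\xi)^{-1}=(\eta+b)a^{-1}.\tag{4.4}$$

This proves regularity.

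Now pass to $(\xi_1,\eta_1)=\mu(\xi,\eta)$. The quantisation of $\mu$ identifies $\xi_1$ with $\eta^{-1}$ and $w_1$ with $w$, so $\xi=\xi_1L$. Polynomials in $\xi,w$ thus become polynomials in $\xi_1,w$. As in Lemma 3.1, it follows that $\mathcal R$ is mapped into $\mathcal R_1=\mathbb C\{\xi_1,w\}[[\hbar]]$. The image of $\xi_1'$ is $a\xi_1(1+b\xi_1)^{-1}\in\xi_1\mathcal R_1^\times$. The image of $w_1'$ is $w+b\xi_1L\in w+\xi_1\mathcal R_1$. $\square$

**Proposition 4.3.** *Let $\phi$ be a word in swaps and elementary maps. Take a germ of a curve at $p$ on which the map $\phi$ is generically defined and $x,\tilde x$ are non-constant. Let $\chi_p$ and $\tilde\chi_p$ be the charts of the germ and of its image. Then $\tilde\chi_p\phi\chi_p^{-1}$ is regular at the centre of $\chi_p$.*

*Proof.* The charts and centres depend only on a finite jet of the germ. After a perturbation of high order, all letters can be applied in turn. So we may assume that $\phi$ is a single letter. The optional swaps at the end of the charts are harmless.

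Let $\psi$ be the induced word from $(\xi,\eta)$ to the corresponding coordinates $(\xi',\eta')$ of the image. If $\psi$ is tame, then by (4.4) $\eta'$ is finite at $p$ exactly when $\eta$ is. Iterating Lemma 4.2, both charts use the same power $\mu^k$, and $\mu^k\psi\mu^{-k}$ is regular at the centre.

*Elementary maps.* The number $m_p$ is the order of the group of local deck transformations of $x$ which fix $y\,dx$ up to a holomorphic form. It is therefore unchanged. We get $\xi'=a(\xi)\xi$ and $\eta'd\xi'=(\eta+b(\xi))d\xi$, with $a,b$ holomorphic and $a(0)\ne0$. The functions $\xi'$ and $\xi'\eta'$ have degree at most one in $\eta$, so they receive no quantum corrections. Thus $\psi$ is tame. This also covers the choice of $z$ in Definition 1.1.

*The swap.* By the previous case we may translate so that $x$ and $y$ each have a zero or a pole at $p$. Write $r,s,m$ for $r_p,s_p,m_p$.

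Let $r+s>0$. Then both polar parts vanish. If $r,s>0$, the charts are trivial and the transition is $\sigma$. If $s<0$, then $\psi=\mu$. If $r<0$, then $\mu\psi=-\mathrm{id}$. In the last two cases the transition is $\pm\mathrm{id}$.

Let $r+s\le0$. The computation here is a form of the stationary phase formula, compare [S]. Put $\alpha=r/m$, $\alpha'=s/m$ and $\ell=-\alpha-\alpha'\ge0$. The inverse $\pi:(\xi,\eta)\mapsto(x,y)$ of the first letter of $\chi_p$ is

$$x=\xi^\alpha,\qquad\alpha\,xy=P(1/\xi)+w,$$

with $P\neq0$ a polynomial of degree $\ell$. So $y$ is $\xi^{\alpha'}$ times a unit of $\mathbb C\{\xi,w\}$, and $\xi':=y^{1/\alpha'}$ is $\xi$ times a unit.

Let $P'(1/\xi')$ be the part of $-\alpha'xy|_{w=0}$ of non-positive degree in $\xi'$, and put $w'=-\alpha'xy-P'(1/\xi')$. Then $-x\,dy=(P'+w')\,d\xi'/\xi'$, and therefore

$$dw'\wedge d\log\xi'=\Omega=dw\wedge d\log\xi.$$

In the coordinates $(\xi',w)$ this says $\partial_ww'=1+O(\xi')$. As $w'|_{w=0}=O(\xi')$, we get $w'\in w+\xi\,\mathbb C\{\xi,w\}$.

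In particular $w'$ vanishes at $p$, so $P'\,d\xi'/\xi'$ is the polar part of $-x\,dy$. Hence $m$ divides $\tilde m_p$. Swapping once more gives $\tilde m_p=m$. Thus $\xi'$ and $\eta'=w'/\xi'$ are the coordinates of Definition 1.1 for the image.

It remains to bound the quantum corrections in

$$\hat\psi\xi'=\hat\pi\big(y^{1/\alpha'}\big),\qquad\hat\psi w'=-\alpha'xy-\hat\pi\big(P'(y^{-1/\alpha'})\big).$$

Since $\hat\pi y=y$, a function of $y$ alone is mapped to $\hat\pi F(y)=\sum_lC_lF^{(l)}(y)$, where $C_l=\frac1{l!}(y-c)^{\star l}|_{c=y}$. The series $C_l$ is even in $\hbar$. Its coefficient of $\hbar^{2j}$ is a sum of products of $l$ derivatives of $y$, containing in total $2j$ times $\partial_\xi$ and $2j$ times $\partial_\eta$. Moreover $\partial_\xi^a\partial_\eta^by\in y\,\xi^{b(\ell+1)-a}\,\mathbb C\{\xi,w\}$. Therefore

$$\hat\pi F(y)-F(y)\in\sum_{j,l\ge1}\hbar^{2j}\xi^{2j\ell}\,y^lF^{(l)}(y)\,\mathbb C\{\xi,w\}.\tag{4.5}$$

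So the corrections to $\xi'$ lie in $\hbar^2\xi\mathcal R$. The corrections to $w'$ vanish if $\ell=0$, and lie in $\xi^\ell\mathcal R$ if $\ell\geq 1$. Hence $\psi$ is tame. $\square$

### 4.3. Main theorem

*Proof of Theorem 1.4.* Generation is Proposition 4.1. At a finite point of the plane the chart is a translation. So Proposition 4.3 shows that a word is regular wherever the underlying map is.

Let the word $\phi$ represent the identity, and suppose that $\hat\phi=1+\hbar^jV+\dots$ with $V\ne0$. Then $V$ is a derivation, that is, a rational vector field. Apply Proposition 4.3 at every point of a generic line, including its point at infinity. It shows that $V$ is holomorphic in every chart. So $\Omega(V,\cdot)$ restricts to a holomorphic form on $\mathbb P^1$, which must vanish. As the line is generic, $V=0$, a contradiction. Hence $\hat\phi$ depends only on the element of $\mathcal G$. $\square$

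*Proof of Theorem 1.2 (a).* Write $\phi$ as a word and fix $p$. By Proposition 4.3, $\psi=\tilde\chi_p\phi\chi_p^{-1}$ is regular at the centre. Being symplectic, it is a local biholomorphism, and it carries one germ to the other. So $\phi S$ is admissible.

Let $\omega$ be the correlators of $S$. By Proposition 3.2,

$$\tilde\chi_p(\phi\omega)=\psi(\chi_p\omega).$$

On the right, $\chi_p\omega$ is holomorphic at $p$. So are the coefficients of $\hat\psi$ and $\beta_\psi$, by Lemma 3.1. Formula (1.2) divides only by the differentials of the first coordinates of the two charts, and these do not vanish at $p$. So $\tilde\chi_p(\phi\omega)$ is holomorphic at $p$.

By Lemma 3.4 (3), $\phi\omega$ has no residues and no $\mathcal A$-periods. The uniqueness in Proposition 3.5 identifies it with the correlators of $\phi S$. $\square$

### 4.4. Examples

*Genus zero.* Only trees with $\bullet$-vertices of valence at least two contribute, and $\hat\phi$ can be replaced by $\phi^*$. Put $W_n=\omega^{(0)}_n/\prod dx_i$ and $\tilde W_n=\tilde\omega^{(0)}_n/\prod d\tilde x_i$. For $n\geq2$ we get

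$$\tilde W_n=\sum_T\prod_{i=1}^n\Big(\sum_k\Big(-\frac d{d\tilde x_i}\Big)^k\frac{dx_i}{d\tilde x_i}\,\big([v^k]e^{-v\tilde x}\partial_y^{\mathrm{val}(i)-1}e^{v\tilde x}\big)(z_i)\Big)\prod_\bullet W_{\mathrm{val}(\bullet)}.$$

For $\tilde x=y$ only $k=\mathrm{val}(i)-1$ survives. Up to the sign $(-1)^n$, this is the tree formula of [H22]. For $n=3$ and any $\phi$ the relation reads

$$\tilde\omega_3^{(0)}=\omega_3^{(0)}-\sum_{\rm cyclic}d_1\Big(\partial_y\tilde x(z_1)\,\frac{B(z_1,z_2)B(z_1,z_3)}{dx(z_1)\,d\tilde x(z_1)}\Big).$$

*The term $\theta^\phi$.* The map $\phi=(x^2y,1/x)$ sends the line $x=y=z$ to the curve $(z^3,1/z)$. On the line $\mathbb W_1=0$, so $\tilde\omega_1=\theta^\phi$. The Moyal product gives

$$\beta_\phi[F(\tilde x)]=-\frac\hbar4\big(\tilde xF''+F'\big)dx+O(\hbar^3).$$

Hence $\tilde\omega_1^{(1)}=-dz/(9z^3)$. Theorem 2.2, applied to the unramified curve $(-1/z,z^3)$, gives the same result.

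## 5. Free Energies

We first need a local Ward identity. Let $J^\xi_1$ be the current of the correlators of $S$, formed with the coordinates $(\xi,\eta)$ at $p$.

**Lemma 5.1.** *We have $\operatorname{Res}_pJ^\xi_1[f]=0$ for all $f\in\mathcal R$.*

*Proof.* Each order of the residue depends on a finite jet of $f$, so we may take $f$ polynomial in $\xi,w$. Put $(X_j,Y_j)=\mu^j(\xi,\eta)$ for $j\le k$. All $X_j$ vanish at $p$. By the proof of Lemma 4.2, $f$ becomes a polynomial in $X_j,w$ in these coordinates.

We pass from $j$ to $j+1$ by $\sigma$ and then $\iota$. The swap preserves the residue of the current, by (2.1). The map $\iota$ preserves the residue of $I$, by (3.4). Before and after $\iota$, the coefficients of $I-J_1$ lie in

$$w\,\mathbb C[X_j,w]\,d\log Y_j\qquad\text{and}\qquad w\,\mathbb C[X_{j+1},w]\,d\log X_{j+1},$$

respectively. These forms are holomorphic at $p$. So the residue can be computed in the chart $\chi_p$, where the current is holomorphic. $\square$

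In particular $\operatorname{Res}_pf(\xi)\,\omega_1=0$ for holomorphic $f$. An elementary map changes $\Phi_p$ by such a function, so **elementary maps preserve $F_g$**.

**Proposition 5.2.** *Formula (1.4) holds for every admissible curve with non-constant $y$.*

*Proof.* Fix $g\ge2$. In this proof all currents and all forms $\beta$ stand for their coefficient of $\hbar^{2g-1}$. Put $\mathbb W^{[j]}=[u^j\hbar^{2g-1}]\mathbb W_1$, and define a function $U$ and a form $\Theta$ on $\Sigma$ by

$$U\,dy=\sum_{j\ge1}\Big(-d\frac1{dy}\Big)^{j-1}\mathbb W^{[j]},\qquad\Theta=x\big(\mathbb W^{[1]}-U\,dy\big).$$

By part (a), $\tilde\omega^{(g)}_1=\omega_1^{(g)}-dU$. As in [EO13, H25] we start from the residue theorem. Applied to $\Theta$, it gives

$$(2-2g)\big(F_g(S)-F_g(\sigma S)\big)=\sum_pa_p,\qquad a_p=\operatorname*{Res}_p\big(\Phi_p\omega^{(g)}_1-\tilde\Phi_p\tilde\omega^{(g)}_1+\Theta\big).$$

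The form $\Theta/x$ is exact. With Lemma 5.1 this shows that $a_p$ is unchanged by translations of $x$ and $y$. So we may use the normalisation and the notation of the proof of Proposition 4.3.

*Step 1: $a_p$ is the residue of a current.* Let $R(x)$ and $\tilde R(y)$ be primitives of $\rho_p$ and $\tilde\rho_p$, and put

$$H=xy-R(x)+\tilde R(y),\qquad\text{so that}\qquad dH=\eta\,d\xi-\eta'd\xi' .$$

On the curve $H=\Phi_p-\tilde\Phi_p$, for suitable constants. Up to exact forms we have

$$\Phi_p\omega_1^{(g)}-\tilde\Phi_p\tilde\omega_1^{(g)}=H\omega_1^{(g)}+U(x\,dy+\tilde\rho_p),\qquad J_1[H]=H\omega_1^{(g)}+x\mathbb W^{[1]}+U\tilde\rho_p .$$

Hence $a_p=\operatorname{Res}_pJ_1[H]$.

*Step 2: $H$ and $\hat\pi H$ lie in $\mathcal R$.* If $r+s>0$, both equal $xy=\pm w$. Otherwise

$$dH=(w-w')\,d\log\xi-w'\,d\log(\xi'/\xi)$$

is holomorphic in $(\xi,w)$, so $H\in\mathcal R$. For $l\geq1$ we have $y^l\tilde R^{(l)}(y)\in\xi^{-\ell}\mathcal R$. So (4.5) gives $\hat\pi H-H\in\mathcal R$.

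*Step 3: reduction to a model.* By (3.3), $J_1[H]$ equals $J^\xi_1[\hat\pi H]+\beta_\pi[H]$ up to an exact form. Lemma 5.1 gives

$$a_p=\operatorname*{Res}_p\beta_\pi[H].$$

The correlators have now disappeared. Write $\beta_\pi[H]=c(\xi,w)\,d\xi/\xi$. By (3.1) and Step 2, $\partial_wc$ is holomorphic. Since $w$ vanishes at $p$, we get $a_p=m\operatorname{Res}_{\xi=0}c(\xi,0)\,d\xi/\xi$.

Consider the *model* germ $\eta=0$, with coordinate $\xi$ and the trivial system in $\xi$. On it $J_1^\xi=0$. Using (3.3) again, $a_p$ is $m$ times the residue of $J_1[H]$ on the model.

*Step 4: evaluation.* If $r+s>0$, the model is $x=\xi^{\pm1}$, $y=0$. Then $\mathbb W_1=0$, and $a_p=0$.

If $r+s=0$, then $m=|r|$. The model is $x=\xi^{r/m}$, $y=t_p/x$, and $H=xy-t_p\log(xy)$ up to a constant. Lemma 2.3 gives

$$a_p=r\,\frac{B_{2g}}{2g}\,t_p^{2-2g}.$$

Let $r+s<0$, so that $xy$ has a pole. For any system holomorphic at $p$ we have $\mathbb W_1=\frac{dx}{\hbar u}(e^T-1)$. The series $T$ consists of terms $u^jO(x^{-j})$ coming from the system, and of terms $\hbar^{2j}u^{2j+1}O(yx^{-2j})$ coming from $y\,dx$, with $j\geq1$.

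Put $u=v/y$. The coefficient of $v^a$ in $e^T$ is then $O((xy)^{-3})$ for all $a\ge3$. The only exception is the single term $\hbar^2u^3\partial_x^2y/24$, which belongs to $g=1$. In a local coordinate $z$ we obtain

$$\mathbb W^{[j]}=O\big(y^j(xy)^{-2}\big)\frac{dz}z\qquad(j\ge2,\ g\geq 2).\tag{5.1}$$

On the model $\mathbb W^{[0]}=\mathbb W^{[1]}=0$ and $y^j\partial_y^jH=O(xy)$. So $J_1[H]$ is holomorphic, and $a_p=0$.

Summing over $p$ gives (1.4). $\square$

*Proof of Theorem 1.2 (b).* Factorise $\phi$ by Proposition 4.1 and apply the letters to $S$ in turn. Every intermediate curve is admissible, and its residues of $y\,dx$ lie in $\Lambda_S+\Lambda_\phi$. So do its numbers $t_p$, because $r_pt_p=\operatorname{Res}_py\,dx$. Adding up (1.4) gives (1.3).

This procedure can stop only at a swap applied to a curve with constant $y$. By Definition 1.1, such a curve is admissible only if $x$ is unramified, and then $F_g=0$. In that case the inverse word, applied to $\phi S$, also stops at such a curve. So $F_g(S)$ and $F_g(\phi S)$ each have the form of the right side of (1.3). $\square$

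*Proof of Corollary 1.3.* In the first statement $\Lambda_S+\Lambda_\phi=0$, so the sum in (1.3) is empty.

By Jung's theorem [J], the polynomial automorphisms preserving $\Omega$ are generated by $\sigma$ and the maps $(ax+b,\ y/a+P(x))$ with $P$ a polynomial. The latter preserve $F_g$. They also preserve the points with $r_p=-s_p>0$, together with $r_p$ and $t_p$. The swap exchanges $r_p$ with $s_p$ and changes the sign of $t_p$, so it preserves $\hat F_g$ by (1.4). Intermediate curves with constant $y$ have $\hat F_g=0$ and are treated as above. $\square$

## 6. Comparison with other Results

*Known free energies.* For the Gaussian curve $x=z+1/z$, $y=tz$, the swapped curve is unramified. Only $z=0$ contributes to (1.4), with $r_p=-1$. We recover the Harer–Zagier value $F_g=b_gt^{2-2g}$, so the correction in (1.3) cannot be dropped.

The Legendre curve $y^2=t^2/(x^2-1)$ tests the multiplicities $r_p$. Consider

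$$S_1=\Big(1-z^2,\frac t{z-z^2}\Big),\qquad S_2=\Big(z-z^2,\frac t{z^2}\Big),\qquad S_3=\Big(\frac t{z^2},-z\Big).$$

Elementary maps take the Legendre curve to $S_1$, the curve $\sigma S_1$ to $S_2$, and $\sigma S_2$ to $S_3$. The curve $\sigma S_3$ is unramified. The pairs $(r_p,t_p)$ are $(1,2t)$ and $(-2,t)$ for $S_1$, and $(-2,-t)$ for $S_2$. There are none for $S_3$. Hence

$$F_g=b_g\big(4t^{2-2g}-(2t)^{2-2g}\big),$$

which agrees with [IKT]. More generally, $F_g$ has this shape for every curve in the $\mathcal G$-orbit of a line. For curves of hypergeometric type, such sums are interpreted through BPS states in [IK].

*Poles of $x$.* Invariance under Möbius maps forces us to treat the poles of $x$ like any other point. In [H22, A22] residues are taken only at the zeros of $dx$. There the zeros of $dx$ and $dy$ are simple and disjoint, and each function is regular at the critical points of the other.

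Formula (1.4) also holds in that setting, without admissibility. The two conventions can differ only at points with $r_p+s_p<0$. At such a point both systems of [A22] are holomorphic, so $a_p$ is replaced by $\operatorname{Res}_p\Theta$. This residue vanishes by (5.1). Thus, for meromorphic $x$ and $y$, (1.4) evaluates the residues in the main theorem of [H25], and shows that their sum does not depend on the correlators.

*The group.* The generation statement in Theorem 1.4 is the counterpart for $dx\wedge dy$ of Blanc's theorem [Bl] for $d\log x\wedge d\log y$. The quantisation of birational symplectomorphisms was proposed by Belov-Kanel and Kontsevich [BK]. A closely related theory of birational maps between noncommutative surfaces is developed by Rains [R].

*What is not covered.* We have not treated $F_0$ and $F_1$, nor curves on which $x$ or $y$ has logarithmic singularities. For non-admissible curves, such as those with a cusp, the recursion of [A24b] depends on an additional choice at the singular point, and we make no claim about it.

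## References

- [A22] A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, *A universal formula for the x−y swap in topological recursion*, arXiv:2212.00320.
- [A23] The same authors, *KP integrability through the x−y swap relation*, arXiv:2309.12176.
- [A24a] The same authors, *Symplectic duality via log topological recursion*, arXiv:2405.10720.
- [A24b] The same authors, *Degenerate and irregular topological recursion*, arXiv:2408.02608.
- [Ar] D. Arinkin, *Rigid irregular connections on $\mathbb P^1$*, Compositio Math. 146 (2010).
- [BBCCN] G. Borot, V. Bouchard, N. Chidambaram, T. Creutzig, D. Noshchenko, *Higher Airy structures, W algebras and topological recursion*, arXiv:1812.08738.
- [BCG] G. Borot, S. Charbonnier, E. Garcia-Failde, *Topological recursion for fully simple maps from ciliated maps*, arXiv:2106.09002.
- [BCGLS] G. Borot, S. Charbonnier, E. Garcia-Failde, F. Leid, S. Shadrin, *Functional relations for higher-order free cumulants*, arXiv:2112.12184.
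- [BE] V. Bouchard, B. Eynard, *Think globally, compute locally*, arXiv:1211.2302.
- [BK] A. Belov-Kanel, M. Kontsevich, *Automorphisms of the Weyl algebra*, Lett. Math. Phys. 74 (2005).
- [Bl] J. Blanc, *Symplectic birational transformations of the plane*, arXiv:1012.0706.
- [BS] V. Bouchard, P. Sułkowski, *Topological recursion and mirror curves*, arXiv:1105.2052.
- [CEO] L. Chekhov, B. Eynard, N. Orantin, *Free energy topological expansion for the 2-matrix model*, arXiv:math-ph/0603003.
- [CN] L. Chekhov, P. Norbury, *Topological recursion with hard edges*, arXiv:1702.08631.
- [EO07] B. Eynard, N. Orantin, *Invariants of algebraic curves and topological expansion*, arXiv:math-ph/0702045.
- [EO13] B. Eynard, N. Orantin, *About the x-y symmetry of the $F_g$ algebraic invariants*, arXiv:1311.4993.
- [H22] A. Hock, *On the x-y symmetry of correlators in topological recursion via loop insertion operator*, arXiv:2201.05357.
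- [H22b] A. Hock, *A simple formula for the x-y symplectic transformation in topological recursion*, arXiv:2211.08917.
- [H25] A. Hock, *Symplectic (non-)invariance of the free energy in topological recursion*, arXiv:2502.18115.
- [IK] K. Iwaki, O. Kidwai, *Topological recursion and uncoupled BPS structures I*, arXiv:2010.05596.
- [IKT] K. Iwaki, T. Koike, Y. Takei, *Voros coefficients for the hypergeometric differential equations and Eynard–Orantin's topological recursion, Part II*, arXiv:1810.02946.
- [J] H. W. E. Jung, *Über ganze birationale Transformationen der Ebene*, J. Reine Angew. Math. 184 (1942).
- [K] N. Katz, *Rigid Local Systems*, Princeton University Press, 1996.
- [KS] M. Kontsevich, Y. Soibelman, *Airy structures and symplectic geometry of topological recursion*, arXiv:1701.09137.
- [R] E. Rains, *The birational geometry of noncommutative surfaces*, arXiv:1907.11301.
- [S] C. Sabbah, *An explicit stationary phase formula for the local formal Fourier–Laplace transform*, arXiv:0706.3570.
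- [Z] M. Zworski, *Semiclassical Analysis*, American Mathematical Society, 2012.
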